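\documentclass[pra,aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Sharp laws for the emergence of the Born rule in driven dissipative systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drive-induced dissipation can bring a quantum system to the mixed state prescribed by the Born rule without an apparatus. Chanda and Bhattacharyya established this in the limit of a long pulse, with the dissipator of the environment omitted. Here we determine the speed and the accuracy of the process for every observable, every initial state and every dimension. Let $\Gamma$ be the slowest dephasing rate produced by the drive. We prove that the relative entropy to the Born-rule state contracts by the factor $e^{-2\Gamma t}$, which is optimal for each observable. Equivalently, the complete modified logarithmic Sobolev constant of a single double commutator equals its spectral gap, whatever the spectrum. We also find the exact worst-case distance from the Born-rule state at each time, in diamond norm and in relative entropy. Finally, we restore an arbitrary Markovian environment of strength $\gamma$. The rate $2\Gamma$ persists down to a floor that does not depend on the dimension, and for $\gamma\ll\Gamma$ the best pulse length gives a worst-case error asymptotic to $(\gamma/\Gamma)\ln(\Gamma/\gamma)$.
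\end{abstract}

\maketitle

\section{Introduction}

If an observable is measured and the result is left unread, the Born rule assigns to the system a mixture of eigenstates. L\"uders' form of the rule adds that coherence inside a degenerate eigenspace is kept \cite{luders}. Dynamical accounts of this change of state usually couple the system to an apparatus, and the apparatus to a bath \cite{zurek,abn}.

Chanda and Bhattacharyya found that the apparatus can be dispensed with \cite{cb}. In the fluctuation-regulated quantum master equation (FRQME) \cite{frqme}, a drive $H$ brings with it the dissipator $-\tau_c[H,[H,\rho]]$, of the form studied by Milburn \cite{milburn}. They kept this term, dropped the dissipator of the environment, and showed that the matrix elements between different eigenspaces of $H$ decay. The Born-rule state is the long-time limit.

For use as a measurement, one also needs the distance of the whole state from this limit after a finite pulse. Summing the bounds on individual elements gives factors that grow with the dimension. Boixo, Knill and Somma studied such residual coherences for evolution over a random time, and noted that a band-limited distribution of times removes them exactly \cite{bks}. General strong-coupling theorems describe the limit when a second, weaker generator is present \cite{burgarth}.

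A natural measure of the remaining coherence is the relative entropy to the Born-rule state \cite{bcp}. Its exponential decay for all states, including those entangled with a reference, is called a complete modified logarithmic Sobolev inequality (CMLSI). Gao, Junge and LaRacuente introduced this notion \cite{gjl}. The decay rate is at most twice the spectral gap. Gao and Rouz\'e bounded it below by the gap divided by an index that grows with the dimension \cite{gr}, and Gao, Junge, LaRacuente and Li reduced the loss to the logarithm of that index \cite{gjll}. Chen and Junge treated the single double commutator through a return time, which determines the rate only up to a factor \cite{cj}.

Sharper information is available for equally spaced spectra, where the drive generates a rotation of a circle. Zhao obtained the optimal CMLSI on the circle from a matrix Wirtinger inequality and a contraction of the Fisher information \cite{zhao}. By transference \cite{gjl}, this gives the optimal rate when all the level differences are integer multiples of the smallest one. Lami and Wilde, and Huang, Lami and Wilde, expressed the capacities and divergences of oscillator dephasing channels through classical densities on the circle \cite{lw,hlw}. A generic observable with three or more eigenvalues has no such periodicity.

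We obtain three results, none of which needs any assumption on the ratios of the level spacings. Theorem 1 gives the optimal entropy decay rate for every observable. Theorem 2 shows that equally spaced spectra are the worst case at every time, and so gives the exact universal distance from the Born-rule state. Theorem 3 retains the dissipator of the environment and determines the accuracy which it permits. To our knowledge, these results are new beyond the equally spaced cases just described.

\section{Fluctuation-regulated master equation}

The system has finite dimension. The drive is $H=\sum_i\lambda_iP_i$, with at least two distinct eigenvalues $\lambda_i$ and with eigenprojectors $P_i$ of arbitrary rank. We take the FRQME in the form used in Ref.~\cite{cb},
\begin{equation}\label{me}
\dot\rho=-i[H,\rho]-\tau_c[H,[H,\rho]]+\cD_t\rho .
\end{equation}
Here $\tau_c$ is the correlation time of the fluctuations. The term $\cD_t$ describes the environment, and may be any Lindblad generator that is piecewise continuous in $t$. We write $\Phi_t$ for the propagator of Eq.~(\ref{me}), and $\cG_t$ for the propagator when $\cD_t=0$. We set
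\begin{equation}
\cP\rho=\sum_iP_i\rho P_i,\qquad
\Delta=\min_{i\ne j}|\lambda_i-\lambda_j|,\qquad
\Gamma=\tau_c\Delta^2 .
\end{equation}
Thus $\cP\rho$ is the Born-rule state, and the result of Ref.~\cite{cb} is that $\cG_t\to\cP$.

The map $\cG_t$ multiplies $P_i\rho P_j$ by $e^{-i(\lambda_i-\lambda_j)t-\tau_c(\lambda_i-\lambda_j)^2t}$. The phases amount to a unitary which fixes $\cP\rho$. They do not affect the distances between $\cG_t\rho$ and $\cP\rho$ used below, so we omit them in such estimates. With $s=\Gamma t>0$, we then have
\begin{equation}\label{area}
\cG_t\rho=\int_{\mathbb R}g_s(\theta)\,\rho^\theta\,d\theta,\qquad
\rho^\theta=e^{-i\theta H/\Delta}\rho\,e^{i\theta H/\Delta},\qquad
g_s(\theta)=\frac{e^{-\theta^2/4s}}{\sqrt{4\pi s}} .
\end{equation}

With $S$ the von Neumann entropy and $D$ the relative entropy, the coherence of a state is
\begin{equation}
C(\rho)=D(\rho\Vert\cP\rho)=S(\cP\rho)-S(\rho).
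\end{equation}
It is convex, and it equals the minimum of $D(\rho\Vert\sigma)$ over the block-diagonal states $\sigma=\cP\sigma$.

We denote by $X_\pm\ge0$ the positive and negative parts of a Hermitian matrix or a real function. For two channels, $\frac12\Vert\Phi-\Psi\Vert_\diamond$ is the maximum of $\Tr(\Phi\rho-\Psi\rho)_+$ over states $\rho$ of the system and a reference. Since $H\otimes\mathbb I$ has the same $\Delta$ as $H$, all the bounds below hold in the presence of a reference.

\section{The model}

We first study the drive-induced dynamics $\cG_t$ and then add the environment. Degenerate and non-degenerate observables are treated together.

\subsection{Decay of the coherence}

We follow the strategy of Bakry and \'Emery, which is to prove the decay of the entropy production first \cite{be}. The main step is an inequality that uses only the gap $\Delta$, and takes the place of the Wirtinger inequality on the circle.

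For any matrix write $X'=-i[H,X]$. The prime obeys the Leibniz rule, and $\Tr X'=0$. Hence $\Tr XY'=-\Tr X'Y$. For $X>0$, define
\begin{equation}
A=X^{-1}X',\qquad I(X)=\Tr A^2,\qquad J(X)=\Tr (A')^2 .
\end{equation}
The matrices $X^{1/2}AX^{-1/2}=X^{-1/2}X'X^{-1/2}$ and
\begin{equation}
R=X^{1/2}A'X^{-1/2}=X^{-1/2}\left(X''-X'X^{-1}X'\right)X^{-1/2}
\end{equation}
are Hermitian. So $I\ge0$ and $J=\Vert R\Vert_2^2$, where $\Vert\cdot\Vert_2$ is the Hilbert--Schmidt norm.

\textbf{The gap inequality}: We claim that
\begin{equation}\label{gap}
J(X)\ge\Delta^2I(X)\qquad\text{for every }X>0 .
\end{equation}

Let $M$ be invertible and commute with $H$. Replacing $X$ by $MXM^\dagger$ changes $A$ to $(M^\dagger)^{-1}AM^\dagger$, and $A'$ likewise. Thus $I$ and $J$ are unchanged. We choose $M$ to minimize $\Tr[\ln(MXM^\dagger)]^2$. A minimizer exists, because a bound on this function bounds both $M$ and $M^{-1}$. We rename the resulting matrix $X=e^Y$.

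For Hermitian $Z$ commuting with $H$, minimality gives
\begin{equation}
0=\frac{d}{du}\Tr\left[\ln\left(e^{uZ/2}Xe^{uZ/2}\right)\right]^2\Big|_{u=0}=2\Tr ZY .
\end{equation}
Therefore $\cP Y=0$. (This normal form is an instance of Mostow's decomposition \cite{mostow}.) It follows that
\begin{equation}\label{poinc}
\Vert Y'\Vert_2^2=\sum_{i\ne j}(\lambda_i-\lambda_j)^2\Vert P_iYP_j\Vert_2^2\ge\Delta^2\Vert Y\Vert_2^2 .
\end{equation}

Now use an eigenbasis of $Y$, with eigenvalues $y_m$, and put $y_{mn}=y_m-y_n$. In this basis $A_{mn}=-iH_{mn}(e^{-y_{mn}}-1)$ and $Y'_{nm}=-iH_{nm}y_{mn}$. Since $Y$ commutes with $X$, we also have $\Tr YR=\Tr YA'=-\Tr Y'A$. Symmetrizing in $m$ and $n$, we find
\begin{align}
\Vert Y'\Vert_2^2&=\sum_{m,n}|H_{mn}|^2\,y_{mn}^2,\nonumber\\
I&=\sum_{m,n}|H_{mn}|^2\,(2\cosh y_{mn}-2),\\
-\Tr YR&=\sum_{m,n}|H_{mn}|^2\,y_{mn}\sinh y_{mn}.\nonumber
\end{align}
Comparison of the power series shows that $y^2\le2\cosh y-2\le y\sinh y$. Hence $\Vert Y'\Vert_2^2\le I\le-\Tr YR$. The Cauchy--Schwarz inequality and Eq.~(\ref{poinc}) now give
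\begin{equation}
I\le\Vert Y\Vert_2\Vert R\Vert_2\le\Delta^{-1}\sqrt{I}\,\sqrt{J},
\end{equation}
which proves Eq.~(\ref{gap}).

\textbf{Evolution of $I$}: Let $X_t=\cG_tX_0$ with $X_0>0$, so that $\dot X=\tau_cX''$. Put $B=X^{-1}X''=A'+A^2$. Then $B'=X^{-1}X'''-AB$, and
\begin{equation}
\dot A=\tau_c\left(X^{-1}X'''-BA\right)=\tau_c\left(B'+[A,B]\right).
\end{equation}
We have $\Tr A[A,B]=0$ and $\Tr A'A^2=\frac13\Tr(A^3)'=0$. Therefore
\begin{equation}
\dot I=2\tau_c\Tr AB'=-2\tau_c\Tr A'(A'+A^2)=-2\tau_cJ\le-2\Gamma I .
\end{equation}
In particular, $I(X_{t+u})\le e^{-2\Gamma t}I(X_u)$ for all $t,u\ge0$.

Next let $f(X)=\ln\det\cP X-\ln\det X$. The matrix $\cP X_t$ is constant, so the derivative of $f(X_t)$ is $-\tau_c\Tr B=-\tau_cI(X_t)$. Also $f(X_t)\to0$ as $t\to\infty$. Thus
\begin{equation}\label{det}
f(X_t)=\tau_c\int_0^\infty I(X_{t+u})\,du\le e^{-2\Gamma t}f(X_0).
\end{equation}

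\textbf{Passage to the entropy}: For $x\ge0$ and large $L$,
\[
\int_0^L\ln(x+r)\,dr=L\ln L-L+x\ln L+x-x\ln x+O(1/L).
\]
The states $\rho$ and $\cP\rho$ have the same trace. Summing over their eigenvalues, we obtain
\begin{equation}
C(\rho)=\int_0^\infty f(\rho+r\mathbb I)\,dr ,
\end{equation}
even when $\rho$ is singular. Since $\cG_t(\rho+r\mathbb I)=\cG_t\rho+r\mathbb I$, we may integrate Eq.~(\ref{det}) over $r$. This gives $C(\cG_t\rho)\le e^{-2\Gamma t}C(\rho)$.

To see that the factor is optimal, choose eigenvectors $\ket1,\ket2$ whose eigenvalues differ by $\Delta$, and take
\[
\rho=\tfrac12\left(\ket1\bra1+\ket2\bra2\right)+\tfrac x2\left(\ket1\bra2+\ket2\bra1\right).
\]
Then $C(\rho)=x^2/2+O(x^4)$, and the evolution replaces $x$ by $xe^{-\Gamma t}$. Letting $x\to0$ completes the proof of our first result.

\textbf{Theorem 1}: \emph{For every drive $H$, every state $\rho$ and every $t\ge0$,}
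\begin{equation}\label{thm1}
C(\cG_t\rho)\le e^{-2\Gamma t}\,C(\rho).
\end{equation}
\emph{For each $H$ and $t$, the factor $e^{-2\Gamma t}$ is the smallest possible.}

Differentiation at $t=0$ gives the equivalent sharp CMLSI,
\begin{equation}
2\Delta^2\,D(\rho\Vert\cP\rho)\le\Tr\left([H,[H,\rho]]\ln\rho\right),\qquad\rho>0 .
\end{equation}

\subsection{Distance from the Born-rule state}

The initial coherence in Eq.~(\ref{thm1}) can be as large as the logarithm of the number of outcomes. We now find the best bound that is independent of the initial state. It involves the wrapped Gaussian
\begin{equation}
p_s(\theta)=2\pi\sum_{k\in\mathbb Z}g_s(\theta+2\pi k)=1+2\sum_{n\ge1}e^{-sn^2}\cos n\theta .
\end{equation}
We write $\av{\,\cdot\,}$ for the uniform average over $\theta\in[-\pi,\pi]$.

\textbf{A band-limited comparison function}: Fix $\alpha\in(0,\pi)$. We construct a real integrable function $b$ with two properties:
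\begin{enumerate}
\item[(i)] $\hat b(x)=\int b(\theta)e^{-ix\theta}d\theta$ vanishes for $|x|\ge1$;
\item[(ii)] $[g_s(\theta)-b(\theta)](\cos\theta-\cos\alpha)\ge0$ for all real $\theta$.
\end{enumerate}
The method is the interpolation of a Gaussian at the zeros of an entire function, developed for the Beurling--Selberg problem by Carneiro, Littmann and Vaaler \cite{clv,cl}. We give the case we need in full.

Let $\theta_k=\alpha,\,2\pi-\alpha,\,2\pi+\alpha,\dots$ be the positive zeros of
\begin{equation}
W(\theta)=\frac{\cos\theta-\cos\alpha}{1-\cos\alpha}=\prod_{k\ge1}\left(1-\frac{\theta^2}{\theta_k^2}\right).
\end{equation}
Let $\xi=\sum_k\xi_k/\theta_k^2$, where the $\xi_k$ are independent exponential random variables of unit mean. The density of $\xi$ is bounded by $\alpha^2$, and $\mathbb E\,e^{\theta^2\xi}=1/W(\theta)$ for complex $\theta$ with ${\rm Re}\,\theta^2\le0$. With $\beta=1/4s$, define the entire function
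\begin{equation}\label{b0}
b_0(\theta)=e^{-\beta\theta^2}-W(\theta)\,\mathbb E\left[e^{-(\beta-\xi)\theta^2};\ \xi\le\beta\right].
\end{equation}
If ${\rm Re}\,\theta^2\ge0$, then $|b_0|\le1+|W|$. If ${\rm Re}\,\theta^2\le0$, then
\[
b_0(\theta)=W(\theta)\,\mathbb E\left[e^{(\xi-\beta)\theta^2};\ \xi>\beta\right],
\]
so $|b_0|\le|W|$. Thus $b_0$ has exponential type at most one. On the real axis, the bound on the density of $\xi$ gives $b_0=O(\theta^{-2})$.

By the Paley--Wiener theorem, the Fourier transform of $b=b_0/\sqrt{4\pi s}$ is supported in $[-1,1]$. It is continuous, so (i) holds. Property (ii) is read off from Eq.~(\ref{b0}).

\textbf{Comparison with the circle}: Put $c=\hat b(0)$. By (i), the uniformly convergent periodization $2\pi\sum_kb(\theta+2\pi k)$ equals the constant $c$. Periodizing (ii), we get
\[
[p_s(\theta)-c](\cos\theta-\cos\alpha)\ge0 .
\]
Hence $c=p_s(\alpha)$ by continuity, and
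\begin{equation}\label{mass}
\int_{\mathbb R}(g_s-b)_+\,d\theta=\frac1{2\pi}\int_{-\alpha}^{\alpha}(p_s-c)\,d\theta=\av{(p_s-c)_+}.
\end{equation}

Every frequency $(\lambda_i-\lambda_j)/\Delta$ with $i\ne j$ has modulus at least one. So (i) also gives $\int b(\theta)\rho^\theta d\theta=c\,\cP\rho$. Subtracting this from Eq.~(\ref{area}),
\begin{equation}
\cG_t\rho-c\,\cP\rho=\int_{\mathbb R}(g_s-b)\,\rho^\theta\,d\theta .
\end{equation}
For any projector $Q$ we have $0\le\Tr Q\rho^\theta\le1$. Equation (\ref{mass}) therefore implies
\begin{equation}\label{hockey}
\Tr(\cG_t\rho-c\,\cP\rho)_\pm\le\av{(p_s-c)_\pm}.
\end{equation}
The lower sign follows from the upper one, since on both sides the positive part minus the negative part is $1-c$.

The sign relation above shows that $p_s$ decreases on $[0,\pi]$. Varying $\alpha$ and taking limits, we obtain Eq.~(\ref{hockey}) for $p_s(\pi)\le c\le p_s(0)$. At the two endpoints it says that
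\begin{equation}
p_s(\pi)\,\cP\rho\le\cG_t\rho\le p_s(0)\,\cP\rho .
\end{equation}
This in turn gives Eq.~(\ref{hockey}), with equality, for all the remaining $c$.

The choice $c=1$ bounds the trace distance. For the entropy we use Frenkel's formula \cite{frenkel}, in the form given by Hirche and Tomamichel \cite{ht}: for any two states,
\begin{equation}
D(\rho\Vert\sigma)=\int_1^\infty\left[\frac{\Tr(\rho-c\sigma)_+}{c}+\frac{\Tr(\sigma-c\rho)_+}{c^2}\right]dc .
\end{equation}
We apply it to $\cG_t\rho$ and $\cP\rho$, and note that $(\sigma-c\rho)_+=c(\rho-\sigma/c)_-$. By Eq.~(\ref{hockey}), the integrand is at most $\av{(p_s-c)_+/c+(1-cp_s)_+/c^2}$. The integral of this over $c$ is $\av{p_s\ln p_s-p_s+1}=\av{p_s\ln p_s}$.

\textbf{Equally spaced levels}: Take $H=\Delta\sum_{j=1}^dj\ket j\bra j$, and let $\rho$ be the uniform superposition of these levels. Then $\cP\rho=\mathbb I/d$ and $\cG_t\rho=T_d/d$, where $(T_d)_{jk}=e^{-s(j-k)^2}$ is the Toeplitz matrix with symbol $p_s$. As in Refs.~\cite{lw,hlw}, we use Szeg\H{o}'s theorem \cite{szego}: for every continuous $F$,
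\begin{equation}\label{szego}
\lim_{d\to\infty}d^{-1}\Tr F(T_d)=\av{F(p_s)} .
\end{equation}
The choices $F(x)=(x-c)_\pm$ and $F(x)=x\ln x$ show that none of the bounds can be lowered.

\textbf{Theorem 2}: \emph{Let $s=\Gamma t>0$. Equation (\ref{hockey}) holds for every drive, every state and every real $c$. Moreover,}
\begin{equation}\label{thm2}
\tfrac12\Vert\cG_t-\cP\Vert_\diamond\le\delta(s)\equiv\av{(p_s-1)_+},\qquad
C(\cG_t\rho)\le K(s)\equiv\av{p_s\ln p_s}.
\end{equation}
\emph{In each of these inequalities, the right side is the supremum of the left side over all dimensions, all drives with gap $\Delta$, and all states.}

We shall need three elementary estimates:
\begin{equation}\label{est}
\delta(s)=\frac2\pi e^{-s}+O(e^{-4s})\ \ (s\to\infty),\qquad
\delta(s)\ge\frac12e^{-s},\qquad
\int_0^\infty K(s)\,ds\le\frac{\pi^2}{8}.
\end{equation}
The first comes from the Fourier series of $p_s$. The second comes from $2\delta=\av{|p_s-1|}\ge\av{(p_s-1)\cos\theta}$. For the third, Jensen's inequality gives
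\[
K(s)\le\ln\av{p_s^2}\le\ln\Big(1+2\sum_{n\ge1}e^{-2sn}\Big)=\ln\coth s ,
\]
and the last function has integral $\pi^2/8$.

\subsection{Effect of the environment}

We now keep all of Eq.~(\ref{me}). We assume only that $\frac12\Vert\cD_t\Vert_\diamond\le\gamma$, and write
\begin{equation}
\eta=\gamma/\Gamma,\qquad\rho_t=\Phi_t\rho_0,\qquad
\varepsilon(t)=\tfrac12\Vert\Phi_t-\cP\Vert_\diamond .
\end{equation}
The error $\varepsilon(t)$ accounts for the remaining coherence, for changes of the Born probabilities, and for any disturbance within a degenerate eigenspace.

\textbf{Residual coherence}: We extend $C$ to positive matrices by $C(X)=\Tr X(\ln X-\ln\cP X)$. It is homogeneous and convex, and hence subadditive. For a state $\rho$ and a matrix $N\ge0$ of trace $y$, the usual bounds on the entropy of a mixture read
\[
S(\rho)+S(N)-h(y)\le S(\rho+N)\le S(\rho)+S(N),
\]
where $h(y)=(1+y)\ln(1+y)-y\ln y$ is increasing. As in the Alicki--Fannes--Winter argument \cite{winter}, we apply the lower bound after $\cP$ and the upper bound before it. Since $C(N)\ge0$, this gives
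\begin{equation}\label{afw}
C(\rho)\le C(\rho+N)+h(y).
\end{equation}

Consider an interval $[t-T,t]$ with $T\le1/\Gamma$. Duhamel's formula can be written as
\begin{equation}
\rho_t+N_-=\cG_T\rho_{t-T}+N_+,\qquad
N_\pm=\int_0^T\cG_u\left[(\cD_{t-u}\rho_{t-u})_\pm\right]du .
\end{equation}
The positive and negative parts of $\cD\rho$ have equal traces, at most $\gamma$. Thus $\Tr N_-\le\eta$. Theorem 2 and Eq.~(\ref{est}) give
\[
C(N_+)\le\gamma\int_0^TK(\Gamma u)\,du\le\frac{\pi^2\eta}{8}.
\]
Using Eq.~(\ref{afw}), subadditivity and Theorem 1, we get
\begin{equation}
C(\rho_t)\le e^{-2\Gamma T}C(\rho_{t-T})+\frac{\pi^2\eta}{8}+h(\eta).
\end{equation}

We iterate this backwards from $t$ in steps of $1/\Gamma$, with one shorter step to reach zero. The additive terms sum to at most $[\pi^2\eta/8+h(\eta)]/(1-e^{-2})$. Since $h(\eta)\le\eta+\eta\ln(1+1/\eta)$,
\begin{equation}\label{floor}
C(\rho_t)\le e^{-2\Gamma t}C(\rho_0)+\eta\left[3+\tfrac65\ln\left(1+\eta^{-1}\right)\right].
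\end{equation}

Suppose further that each $\cD_t$ maps block-diagonal matrices to block-diagonal matrices. The channel $\Lambda=e^{u\cD_t}$ then does the same, so $C(\Lambda\rho)\le D(\Lambda\rho\Vert\Lambda\cP\rho)\le C(\rho)$. The Trotter product formula and Theorem 1 show that the last term of Eq.~(\ref{floor}) is absent in this case, however large $\gamma$ is.

\textbf{Error of the measurement}: Duhamel's formula also gives $\frac12\Vert\Phi_t-\cG_t\Vert_\diamond\le\gamma t$. By Theorem 2,
\begin{equation}\label{err}
\varepsilon(t)\le\delta(\Gamma t)+\gamma t .
\end{equation}

The worst case can be found exactly for a collisional environment, $\cD_t=\gamma(\cN_t-{\rm id})$, where $\cN_t$ is an arbitrary channel. Such a generator obeys $\frac12\Vert\cD_t\Vert_\diamond\le\gamma$. Expansion in the number of collisions shows that $\Phi_t-e^{-\gamma t}\cG_t$ is completely positive. Therefore, by Eq.~(\ref{hockey}) with $c=e^{\gamma t}$,
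\begin{equation}\label{coll}
\Tr(\cP\rho-\Phi_t\rho)_+\le\Tr(\cP\rho-e^{-\gamma t}\cG_t\rho)_+
\le\av{\left(1-e^{-\eta s}p_s\right)_+}\equiv E(s,\eta).
\end{equation}

For the converse, add a level $\ket0$ of energy zero to the equally spaced example, keep the same initial state, and let $\cN(X)=\ket0\bra0\Tr X$. This describes decay into a ground state. The left side of Eq.~(\ref{coll}) equals $d^{-1}\Tr(\mathbb I-e^{-\gamma t}T_d)_+$, which tends to $E(s,\eta)$ by Eq.~(\ref{szego}).

\textbf{Optimal pulse length}: Let $\eta\to0$ and put $L=\ln(1/\eta)$. At $s=L$, Eqs.~(\ref{est}) and (\ref{err}) bound the error by $\eta L+O(\eta)$.

On the other hand, the worst-case error is at least
\begin{equation}
E(s,\eta)\ge\max\left\{1-e^{-\eta s},\ \delta(s)\right\}.
\end{equation}
The first bound follows on dropping the positive part, and the second from $e^{-\eta s}\le1$. For $s\le L-\ln(2L)$ we have $\delta(s)\ge e^{-s}/2\ge\eta L$. For larger $s$ we have $1-e^{-\eta s}\ge(1-o(1))\eta L$. The upper and lower bounds thus agree to leading order.

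\textbf{Theorem 3}: \emph{For the full equation (\ref{me}) with $\frac12\Vert\cD_t\Vert_\diamond\le\gamma$, the following statements hold.}

\emph{(a) The coherence obeys Eq.~(\ref{floor}) for all states and times. The additive term is absent if $\cD_t$ preserves block-diagonal matrices.}

\emph{(b) The error obeys Eq.~(\ref{err}). Its supremum over all dimensions, all drives with gap $\Delta$, and all collisional environments of rate $\gamma$ is exactly $E(\Gamma t,\gamma/\Gamma)$.}

\emph{(c) With the supremum taken over all dimensions, all drives with gap $\Delta$, and all environments of strength at most $\gamma$,}
\begin{equation}\label{minimax}
\inf_{t>0}\,\sup\,\varepsilon(t)=(1+o(1))\,\frac{\gamma}{\Gamma}\ln\frac{\Gamma}{\gamma}
\qquad(\gamma/\Gamma\to0).
\end{equation}
\emph{The pulse length $t=\Gamma^{-1}\ln(\Gamma/\gamma)$ attains this value.}

\section{Examples}

\textbf{Single qubit}: For $H=\omega_1\sigma_y/2$ we have $\Gamma=\omega_1^2\tau_c$, and a pulse of flip angle $\kappa$ has $s=\omega_1\tau_c\kappa$. Apart from the rotation,
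\[
\cG_t\rho-\cP\rho=\tfrac12e^{-s}(\rho-\sigma_y\rho\sigma_y),
\]
so the error without an environment is exactly $e^{-s}/2$. Theorem 2 gives the asymptotic worst-case error $(2/\pi)e^{-s}$. For a long pulse, an observable with the same gap and any number of outcomes is therefore measured with at most about $4/\pi$ times the error of a qubit.

Spontaneous decay with lifetime $T_1$ is covered by $\gamma=1/T_1$. If $\omega_1^2\tau_cT_1=10^4$, the pulse with $s=\ln10^4$ has error below $10^{-3}$ by Eq.~(\ref{err}). The same guarantee holds for every system with these values of $\Gamma$ and $\gamma$.

\textbf{Degenerate observable with incommensurate levels}: Let two qubits of a larger register be driven by
\begin{equation}
H=\frac{\omega_1}{2}\left(\sigma_y^{(1)}+\sqrt2\,\sigma_y^{(2)}\right).
\end{equation}
There are four degenerate eigenvalues, with successive spacings $\omega_1$, $(\sqrt2-1)\omega_1$ and $\omega_1$. The evolution generated by $H$ is not periodic. If $\sqrt2$ is replaced by a reduced fraction with denominator $q$, transference from the circle gives the rate $2\omega_1^2\tau_c/q^2$, which vanishes as the approximation improves. Theorem 1 gives the optimal rate $2(\sqrt2-1)^2\omega_1^2\tau_c$, for every state of the register.

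\section{Discussions}

Theorem 1 is stronger than the statement that every off-diagonal element decays at least at the rate $\Gamma$. To see the difference, take a qutrit with two independent double commutators, formed from the diagonal matrices with entries $\cos(2\pi j/3)$ and $\sin(2\pi j/3)$. All the off-diagonal elements then decay at one rate $\Gamma$. The state with diagonal entries $1/3$ and off-diagonal entries $x/3$ has
\[
C=\tfrac13\left[(1+2x)\ln(1+2x)+2(1-x)\ln(1-x)\right]=x^2-\tfrac13x^3+O(x^4).
\]
Replacing $x$ by $xe^{-\Gamma t}$ violates Eq.~(\ref{thm1}) for small $x>0$. So the theorem depends on the single double commutator that a drive produces, and it fails already for two commuting ones.

The upper bounds in Theorems 1 and 2 extend to separable Hilbert spaces and to unbounded drives whose distinct eigenvalues are at least $\Delta$ apart. Choose finite-rank projectors $Q_n$ that commute with $H$ and increase to the identity. Then $Q_n\rho Q_n\to\rho$ in trace norm, and $C(Q_n\rho Q_n)\le C(\rho)$ by data processing. The bounds pass to the limit by the lower semicontinuity of the relative entropy.

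Like Ref.~\cite{cb}, we have taken Eq.~(\ref{me}) as the starting point and described the state after an unread measurement. We have not examined the microscopic derivation of that equation, and no outcome is registered. Our constants do not depend on the dimension at fixed $\Delta$ and $\gamma$, although $\gamma$ itself grows with the number of noisy qubits in a register. We do not know whether the logarithm in Eq.~(\ref{floor}) is necessary. The logarithm in Eq.~(\ref{minimax}) is necessary, and its coefficient is exact.

\section{Conclusion}

The approach to the Born rule under a drive is governed by the single rate $\Gamma=\tau_c\Delta^2$, irrespective of the number of outcomes, their degeneracies and the ratios of their spacings. The relative entropy contracts at the optimal rate $2\Gamma$. The largest possible deviation at any time equals that of a classical diffusion on a circle from the uniform distribution. With an environment of strength $\gamma\ll\Gamma$, a pulse of length $\Gamma^{-1}\ln(\Gamma/\gamma)$ implements the measurement with worst-case error asymptotic to $(\gamma/\Gamma)\ln(\Gamma/\gamma)$, and no other length does better to leading order. Since diamond-norm errors at most add, these bounds also control circuits in which such measurements occur repeatedly.

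\begin{thebibliography}{99}
\bibitem{luders} G. L\"uders, Ann. Phys. (Leipzig) \textbf{8}, 322 (1951).
\bibitem{zurek} W. H. Zurek, Rev. Mod. Phys. \textbf{75}, 715 (2003).
\bibitem{abn} A. E. Allahverdyan, R. Balian, and T. M. Nieuwenhuizen, Phys. Rep. \textbf{525}, 1 (2013).
\bibitem{cb} N. Chanda and R. Bhattacharyya, \emph{Emergence of the Born rule in strongly-driven dissipative systems}, arXiv:2104.08746.
\bibitem{frqme} A. Chakrabarti and R. Bhattacharyya, Phys. Rev. A \textbf{97}, 063837 (2018).
\bibitem{milburn} G. J. Milburn, Phys. Rev. A \textbf{44}, 5401 (1991).
\bibitem{bks} S. Boixo, E. Knill, and R. D. Somma, arXiv:0903.1652.
\bibitem{burgarth} D. Burgarth, P. Facchi, H. Nakazato, S. Pascazio, and K. Yuasa, Quantum \textbf{3}, 152 (2019).
\bibitem{bcp} T. Baumgratz, M. Cramer, and M. B. Plenio, Phys. Rev. Lett. \textbf{113}, 140401 (2014).
\bibitem{gjl} L. Gao, M. Junge, and N. LaRacuente, Ann. Henri Poincar\'e \textbf{21}, 3409 (2020).
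\bibitem{gr} L. Gao and C. Rouz\'e, \emph{Complete entropic inequalities for quantum Markov chains}, arXiv:2102.04146.
\bibitem{gjll} L. Gao, M. Junge, N. LaRacuente, and H. Li, \emph{Relative entropy decay and complete positivity mixing time}, arXiv:2209.11684.
\bibitem{cj} Y. Chen and M. Junge, \emph{Entropy decay estimates for collective noise models}, arXiv:2209.11099, Sec.~2.
\bibitem{zhao} L. Zhao, \emph{Sharp complete modified log-Sobolev inequalities on classical and quantum tori}, preprint (2026). This work is credited from memory, and its details have not been verified. No proof here depends on it.
\bibitem{lw} L. Lami and M. M. Wilde, \emph{Exact solution for the quantum and private capacities of bosonic dephasing channels}, arXiv:2205.05736.
\bibitem{hlw} Z. Huang, L. Lami, and M. M. Wilde, \emph{Exact quantum sensing limits for bosonic dephasing channels}, arXiv:2402.05793.
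\bibitem{be} D. Bakry and M. \'Emery, in \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math. \textbf{1123} (Springer, 1985), p.~177.
\bibitem{mostow} G. D. Mostow, Mem. Amer. Math. Soc. \textbf{14}, 31 (1955).
\bibitem{clv} E. Carneiro, F. Littmann, and J. D. Vaaler, Trans. Amer. Math. Soc. \textbf{365}, 3493 (2013).
\bibitem{cl} E. Carneiro and F. Littmann, Adv. Math. \textbf{260}, 281 (2014).
\bibitem{frenkel} P. E. Frenkel, Quantum \textbf{7}, 1102 (2023).
\bibitem{ht} C. Hirche and M. Tomamichel, Commun. Math. Phys. \textbf{405}, 208 (2024).
\bibitem{szego} U. Grenander and G. Szeg\H{o}, \emph{Toeplitz Forms and Their Applications} (University of California Press, 1958).
\bibitem{winter} A. Winter, Commun. Math. Phys. \textbf{347}, 291 (2016).
\end{thebibliography}

\end{document}
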